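# Approximating infinite graphs without enlarging separators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurkofka, Melcher and Pitz proved that, given a neighbourhood $C(X_\omega,\omega)$ of every end $\omega$ of a connected graph, some rayless normal tree cuts the graph into pieces that each lie in one of these neighbourhoods. We prove an exact form of this theorem. Part of such a tree cuts the graph into pieces $D$, each of which *contains* an end $\omega$ with $D\subseteq C(X_\omega,\omega)$ and $|N(D)|\le |X_\omega|$. For families of neighbourhoods that need not cover all ends, we obtain a disjoint refinement in which the separators at most double in size. The factor $2$ is best possible.

## 1. Introduction

We follow the terminology of [5]. Let $G=(V,E)$ be a graph with end space $\Omega(G)$. For a finite set $X\subseteq V$ and an end $\omega$, let $C(X,\omega)$ be the component of $G-X$ containing a tail of every ray in $\omega$. We say that $\omega$ *lives* in this component. A rooted tree $T\subseteq G$ is *normal* if the endvertices of every $T$-path are comparable in its tree-order.

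We identify induced subgraphs with their vertex sets. A *region* is a nonempty connected set $A\subseteq V$ with finite neighbourhood $N(A)$. Its *order* is $|N(A)|$. Two vertex sets *touch* if they intersect or are joined by an edge.

### Known results

**Theorem** (Kurkofka, Melcher and Pitz [9]). *Let $G$ be connected, and let a finite set $X_\omega\subseteq V$ be given for every end $\omega$. Then $G$ has a rayless normal tree $T$ such that every component of $G-T$ is included in some $C(X_\omega,\omega)$.*

This theorem gives no bound on the orders of the components. Nor need a component contain the end whose neighbourhood includes it. Later work has gone in three directions.

* Bowler and Reich [3, Theorem 1.3] extended the theorem, with the same conclusion, to connectoids, which include digraphs and hypergraphs. Carvalho, Duzi and Rodrigues [4] added a bound on the cardinality of $T$.
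* Kurkofka and Pitz [10] showed that every end space is homeomorphic to the ray space of a special order tree. Pitz [12] refined open covers of ray spaces to partitions into basic open sets, and [4] shows that ray spaces, and hence end spaces, are $D$-spaces. These results account for the purely topological content of Theorem 1(a) below. A homeomorphism, however, preserves neither regions nor their orders.
* Albrechtsen, Jacobs, Knappe and Pitz [1, Algorithm 7.2] uncross regions with control on their orders; see also Albrechtsen, Pitz and Schaut [2]. There, ends are cut off from one fixed finite set $X$ by regions of order less than $|X|$.

To my knowledge, no bound on the orders was known when every end has its own prescribed neighbourhood.

### New results

**Theorem 1.** *Let $G$ be connected, and let a finite set $X_\omega\subseteq V$ be given for every end $\omega$. Then there are a rayless normal tree $T\subseteq G$ and a set $U\subseteq V(T)$ with the following property. Every component $D$ of $G-U$ is a region that meets $T$ in only finitely many vertices, and some end $\omega$ satisfies both of the following:*

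* *(a) $\omega$ lives in $D$, and $D\subseteq C(X_\omega,\omega)$;*
* *(b) $|N(D)|\le |X_\omega|$. In fact, $D$ has minimum order among all regions in $C(X_\omega,\omega)$ in which $\omega$ lives.*

*Moreover, if $U\neq\emptyset$, then $U$ is the vertex set of a rayless normal tree in the graph obtained from $G$ by making each $N(D)$ complete.*

Every component of $G-T$ lies in a component of $G-U$, so Theorem 1 contains the theorem of [9]. The order in (b) is plainly the smallest that (a) allows.

Theorem 1 follows from a covering theorem. Every end has a neighbourhood base of regions of minimum order, such that every selection from these bases has a disjoint *subcover*.

**Theorem 2.** *In every graph, one can assign to each end $\omega$ a family $\mathcal B(\omega)$ of regions in which $\omega$ lives, so that the following hold.*

* *(i) Every region $C$ in which $\omega$ lives includes a member of $\mathcal B(\omega)$ that has minimum order among the regions in $C$ in which $\omega$ lives.*
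* *(ii) Let $\Psi\subseteq\Omega(G)$ be closed, and choose any $A_\omega\in\mathcal B(\omega)$ for each $\omega\in\Psi$. Then there is $\Phi\subseteq\Psi$ such that the regions $A_\varphi$ $(\varphi\in\Phi)$ are pairwise non-touching and every end in $\Psi$ lives in one of them.*

It is also shown in [9] that end spaces are hereditarily ultraparacompact. Our third theorem is the sharp quantitative form of that result.

**Theorem 3.** *For every family $\mathcal C$ of regions of a graph there is a family $\mathcal D$ of pairwise non-touching regions such that:*

* *an end lives in a member of $\mathcal D$ if and only if it lives in a member of $\mathcal C$;*
* *every $D\in\mathcal D$ is included in some $C\in\mathcal C$ with $|N(D)|\le 2|N(C)|$.*

Section 7 shows that these statements are sharp in several ways. In Theorem 1, requiring $U=V(T)$ makes (a) false, and makes (b) false even with $|X_\omega|$ replaced by any function of $|X_\omega|$. The factor $2$ in Theorem 3 cannot be lowered. Finally, unlike the theorem of [9], part (a) does not extend to digraphs.

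The proofs use submodular uncrossing, as in [1] and, for finite clustering problems, in Lokshtanov and Marx [11]. We also use an infinite version of the tie-breakers of Robertson and Seymour [13]. The main work is the limit argument in Section 4.

## 2. Preliminaries

Write $N[A]=A\cup N(A)$. Suppose that $N(A)$ is finite. Then $A$ is a union of components of $G-N(A)$, each of which is a region with neighbourhood inside $N(A)$. Every ray has a tail in $A$ or a tail outside $N[A]$, and equivalent rays behave alike. Let $\Omega(A)$ be the set of ends that *live* in $A$, that is, whose rays have tails in $A$.

The sets $\Omega(A)$ are closed and open, and those given by regions form a base of $\Omega(G)$. If $N(A)$ and $N(B)$ are finite, then
$$\Omega(A\cap B)=\Omega(A)\cap\Omega(B),\qquad \Omega(A\cup B)=\Omega(A)\cup\Omega(B),\qquad \Omega(A\setminus N[B])=\Omega(A)\setminus\Omega(B).$$
If $A$ is a region and $\omega\in\Omega(A)$, then $A=C(N(A),\omega)$.

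A set $U\subseteq V$ is *dispersed* if every end lives in a region disjoint from $U$. We use two classical theorems.

**Jung's theorem** [8]. *A vertex set of a connected graph is dispersed if and only if some rayless normal tree includes it.*

**The direction theorem** (Diestel and Kühn [6]). *Suppose that $d$ assigns to every finite $X\subseteq V$ a component of $G-X$, with $d(X')\subseteq d(X)$ whenever $X\subseteq X'$. Then there is an end $\omega$ with $d(X)=C(X,\omega)$ for all $X$.*

A finite set $X\subseteq V$ *splits* a set $\Theta$ of ends if two ends in $\Theta$ live in different components of $G-X$.

**Lemma 2.1.** *Let $\Theta_0\supseteq\Theta_1\supseteq\cdots$ be nonempty closed sets of ends such that no finite set splits all of them. Then there is $\omega\in\bigcap_n\Theta_n$ such that every region $A$ in which $\omega$ lives satisfies $\Theta_n\subseteq\Omega(A)$ for all large $n$.*

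*Proof.* For finite $X$, let $d(X)$ be the component of $G-X$ in which all ends of $\Theta_n$ live for large $n$. The direction theorem gives an end $\omega$ with $d(X)=C(X,\omega)$ for all $X$. Every neighbourhood of $\omega$ includes $\Theta_n$ for large $n$. As the $\Theta_n$ are nonempty, closed and decreasing, they all contain $\omega$. ∎

**Lemma 2.2.** *If $D_0\supsetneq D_1\supsetneq\cdots$ are regions of order at most $k\in\mathbb N$, then $\bigcap_nD_n=\emptyset$.*

*Proof.* Suppose that $Z=\bigcap_n D_n$ is nonempty. Each vertex of $N(Z)$ lies in $N(D_n)$ for all large $n$. Hence $|N(Z)|\le k$, and $D_n$ avoids $N(Z)$ for all large $n$. Since $D_n$ is connected and includes $Z$, we get $D_n=Z$ for all large $n$, a contradiction. ∎

The next lemma is due to Halin [7]. We include its short proof.

**Lemma 2.3.** *For distinct vertices $x,y$ and $k\in\mathbb N$, there are only finitely many inclusion-minimal $x$–$y$ separators $X\subseteq V\setminus\{x,y\}$ with $|X|\le k$.*

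*Proof.* Use induction on $k$. If there is no $x$–$y$ path, only $X=\emptyset$ qualifies. Otherwise fix such a path. Every $X$ in question contains one of its finitely many inner vertices $z$, and $X\setminus\{z\}$ is a minimal $x$–$y$ separator of $G-z$ of size at most $k-1$. ∎

## 3. Optimal regions

### Breaking ties

Fix a well-ordering of $V$. For distinct finitely supported functions $g,h\colon V\to\mathbb N$, put $g<h$ if either

* $\sum_v g(v)<\sum_v h(v)$, or
* the sums are equal, and $g(v)<h(v)$ for the last vertex $v$ at which $g$ and $h$ differ.

This is a linear order extending the pointwise order, and $g<h$ is equivalent to $g+f<h+f$. We order the finite subsets of $V$ by their indicator functions. This is a *well-ordering*: sets are compared first by size, and sets of equal size are compared lexicographically after listing their elements in decreasing order.

If $N(A)$ is finite, let $\partial A$ be the indicator function of $N(A)$. Note that $\partial A\le\partial B$ implies $|N(A)|\le|N(B)|$. For sets $A,B$ with finite neighbourhoods we have
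$$\partial(A\cap B)+\partial(A\cup B)\le\partial A+\partial B, \tag{1}$$
$$\partial(A\setminus N[B])+\partial(B\setminus N[A])\le\partial A+\partial B. \tag{2}$$
Indeed, both inequalities hold pointwise. A vertex counted on the left lies in $N(A)\cup N(B)$, and a vertex counted twice on the left lies in $N(A)\cap N(B)$.

**Definition.** A region $A$ is *$\omega$-optimal* if $\omega\in\Omega(A)$ and $\partial B>\partial A$ for every region $B\subsetneq A$ with $\omega\in\Omega(B)$. Let $\mathcal B(\omega)$ be the family of $\omega$-optimal regions.

The inequality $\partial B>\partial A$ then also holds for disconnected sets $B\subsetneq A$ with finite neighbourhood and $\omega\in\Omega(B)$. To see this, pass to the component of $B$ in which $\omega$ lives.

*Proof of Theorem 2(i).* Among the regions $A\subseteq C$ with $\omega\in\Omega(A)$, choose one with $\partial A$ least. It has minimum order. Distinct regions in which $\omega$ lives have distinct neighbourhoods, so $A$ is $\omega$-optimal. ∎

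**Lemma 3.1.** *Let $A$ be $\omega$-optimal, let $N(B)$ be finite, and let $\omega\in\Omega(B)$. Then $A\subseteq B$ or $\partial(A\cup B)<\partial B$.*

*Proof.* If $A\not\subseteq B$, then $\partial(A\cap B)>\partial A$ by optimality. Apply (1). ∎

**Lemma 3.2.** *If an $\omega$-optimal region $A$ touches an $\eta$-optimal region $B$, then $\omega\in\Omega(B)$ or $\eta\in\Omega(A)$.*

*Proof.* Otherwise $\omega$ lives in $A\setminus N[B]\subsetneq A$, and $\eta$ lives in $B\setminus N[A]\subsetneq B$. The optimality of $A$ and $B$ then contradicts (2). ∎

### Sides

Let $\Theta$ be a set of at least two ends. Let $X(\Theta)$ be the least finite set, in our well-ordering, that splits $\Theta$. Put $\kappa(\Theta)=|X(\Theta)|$. A *side* of $\Theta$ is a component of $G-X(\Theta)$ in which some end of $\Theta$ lives. There are at least two sides, and distinct sides do not touch.

**Lemma 3.3.** *Let $C$ be a side of $\Theta$, and let $\omega\in\Theta\cap\Omega(C)$.*

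* *(i) $N(C)=X(\Theta)$, and $C$ is $\omega$-optimal.*
* *(ii) Every $\omega$-optimal region $A$ satisfies $A\subseteq C$ or $\Theta\setminus\Omega(C)\subseteq\Omega(A)$.*

*Proof.* (i) The set $N(C)\subseteq X(\Theta)$ splits $\Theta$, so it equals $X(\Theta)$. If $\omega$ lives in a region $B\subsetneq C$, then $N(B)$ splits $\Theta$ and differs from $N(C)$. Hence $\partial B>\partial C$.

(ii) If $A\not\subseteq C$, then $\partial(A\cup C)<\partial C$ by Lemma 3.1. So $N(A\cup C)$ does not split $\Theta$. Since $\omega$ lives in $A\cup C$, so does every end in $\Theta$. ∎

## 4. Proof of Theorem 2(ii)

Fix a closed set $\Psi$ and an $\omega$-optimal region $A_\omega$ for each $\omega\in\Psi$. A *solution* for $\Theta\subseteq\Psi$ is a set $\Phi\subseteq\Theta$ such that the regions $A_\varphi$ $(\varphi\in\Phi)$ are pairwise non-touching and $\Theta\subseteq\bigcup_{\varphi\in\Phi}\Omega(A_\varphi)$.

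Call $\Theta\subseteq\Psi$ *bad* if it is closed and has no solution. A bad set has at least two elements. Suppose for a contradiction that $\Psi$ is bad.

### Step 1: two properties of bad sets

**(A)** *Let $C$ be a side of a bad set $\Theta$. If $\Phi$ is a solution for $\Theta\cap\Omega(C)$, then $A_\varphi\subseteq C$ for all $\varphi\in\Phi$. Consequently, $\Theta\cap\Omega(C)$ is bad for some side $C$ of $\Theta$.*

If some $A_\varphi$ were not included in $C$, then $\Phi$ would be a solution for $\Theta$ by Lemma 3.3(ii). This proves the first assertion. If every $\Theta\cap\Omega(C)$ had a solution, their union would therefore be a solution for $\Theta$, because distinct sides do not touch.

**(B)** *For every decreasing sequence $(\Theta_n)_{n\in\mathbb N}$ of bad sets, some finite set splits all the $\Theta_n$.*

Otherwise Lemma 2.1 gives $n$ and $\omega\in\Theta_n$ with $\Theta_n\subseteq\Omega(A_\omega)$. Then $\{\omega\}$ is a solution for $\Theta_n$.

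### Step 2: choosing an extremal bad set

The value of $\kappa$ cannot decrease on passing to a subset, and by (B) it is bounded along every decreasing sequence of bad sets. So there are a bad set $\Psi'$ and $k\in\mathbb N$ such that $\kappa(\Theta)=k$ for every bad $\Theta\subseteq\Psi'$.

Consider the pairs $(\Theta,D)$ in which $\Theta\subseteq\Psi'$ is bad, $D$ is a region of order at most $k$, and $\Theta\subseteq\Omega(D)$. Such pairs exist by (A).

There is no infinite sequence of such pairs with decreasing first entries and strictly decreasing second entries. Indeed, by Lemma 2.2, every finite set would avoid one of the regions and so fail to split the corresponding bad set. This contradicts (B).

We may thus fix a pair $(\Theta_0,D)$ such that no bad subset of $\Theta_0$ lies in $\Omega(D')$ for a region $D'\subsetneq D$ of order at most $k$. Put $Y=N(D)$, a finite set.

**(C)** *If $\Theta\subseteq\Theta_0$ is bad and $F$ is a side of $\Theta$ that avoids $Y$, then $\Theta\cap\Omega(F)$ has a solution.*

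Indeed, $F$ is connected, meets $D$ and avoids $N(D)$, so $F\subseteq D$. Also $F\ne D$, since not all ends of $\Theta$ live in $F$. As $F$ has order $k$, the closed set $\Theta\cap\Omega(F)$ is not bad.

### Step 3: a transfinite descent

Starting from $\Theta_0$, we construct a strictly decreasing sequence of bad sets $\Theta_\alpha$ indexed by all ordinals. This is impossible, and so will complete the proof.

Given $\Theta_\alpha$, put $S_\alpha=X(\Theta_\alpha)$, so that $|S_\alpha|=k$. By (A), choose a side $C_\alpha$ of $\Theta_\alpha$ such that
$$\Theta_{\alpha+1}:=\Theta_\alpha\cap\Omega(C_\alpha)\subsetneq\Theta_\alpha$$
is bad. We say that the other sides of $\Theta_\alpha$ are *discarded at stage $\alpha$*.

By (C), $C_\alpha$ meets $Y$. The sets $S_\alpha$ are pairwise distinct, since $S_\alpha$ does not split $\Theta_{\alpha+1}$. By Lemma 3.3(i), a discarded side therefore determines its stage.

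For a limit ordinal $\lambda$, put $\Theta_\lambda=\bigcap_{\alpha<\lambda}\Theta_\alpha$. This set is closed, and we must show that it is bad. Suppose that it has a solution $\Phi_\infty$, which may be empty. We shall construct a solution for some $\Theta_\gamma$ with $\gamma<\lambda$. Only stages below $\lambda$ are considered from now on.

**(D)** *Every vertex $x$ lies in only finitely many discarded sides.*

Suppose that $x$ lies in a side discarded at stage $\alpha$, and choose $y\in Y\cap C_\alpha$. The components of $G-S_\alpha$ containing $x$ and $y$ are distinct, and both have neighbourhood $S_\alpha$. So $S_\alpha$ is a minimal $x$–$y$ separator of size $k$. Since $Y$ is finite and the $S_\alpha$ are distinct, Lemma 2.3 leaves only finitely many possibilities for $\alpha$. This proves (D).

Applying (D) to the vertices of $Y$, choose $\gamma<\lambda$ such that no side discarded at a stage in $[\gamma,\lambda)$ meets $Y$. Let $\mathcal F$ be the family of sides discarded at these stages. For $F\in\mathcal F$ discarded at stage $\beta$, put
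$$\Theta_F=\Theta_\beta\cap\Omega(F)\neq\emptyset.$$
Then
$$\Theta_\gamma=\Theta_\lambda\cup\bigcup_{F\in\mathcal F}\Theta_F .$$
By (C), each $\Theta_F$ has a solution $\Phi_F$. By (A), we have $A_\varphi\subseteq F$ for all $\varphi\in\Phi_F$.

**(E)** *Let $F\in\mathcal F$ be discarded at stage $\beta$, let $\omega\in\Theta_{\beta+1}$, and let $A$ be $\omega$-optimal. If $A$ touches $F$, then $\Theta_F\subseteq\Omega(A)$.*

Since $C_\beta$ does not touch $F$, we have $A\not\subseteq C_\beta$. So (E) follows from Lemma 3.3(ii).

**(F)** *If two distinct members of $\mathcal F$ touch, then one was discarded later than the other and properly includes it.*

Sides discarded at the same stage do not touch. So let $F$ and $F'$ be touching sides discarded at stages $\beta<\alpha$, respectively. By Lemma 3.3(i), each of $F'$ and $C_\alpha$ is optimal for some end in $\Theta_\alpha\subseteq\Theta_{\beta+1}$. Thus (E) applies to both.

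Applied to $F'$, it gives $\Theta_F\subseteq\Omega(F')$. In particular, $F$ meets $F'$, and no end of $\Theta_F$ lives in $C_\alpha$. Applied to $C_\alpha$, it now shows that $C_\alpha$ does not touch $F$. So the connected set $F$ avoids $N(C_\alpha)=S_\alpha$, and hence lies in the component $F'$ of $G-S_\alpha$. This proves (F).

We now select a subfamily $\mathcal F^*\subseteq\mathcal F$ by the following rule:

> $F\in\mathcal F^*$ if and only if $F$ touches no region $A_\varphi$ with $\varphi\in\Phi_\infty\cup\bigcup\{\Phi_{F'}: F'\in\mathcal F^*,\ F'\supsetneq F\}$.

This is a valid recursion on the number of members of $\mathcal F$ that properly include $F$. That number is finite by (D), and it is smaller for $F'$ than for $F$ when $F'\supsetneq F$. Put
$$\Phi=\Phi_\infty\cup\bigcup_{F\in\mathcal F^*}\Phi_F\subseteq\Theta_\gamma .$$

*The regions $A_\varphi$ with $\varphi\in\Phi$ are pairwise non-touching.* This holds within each of the constituent solutions. For $F\in\mathcal F^*$, the regions from $\Phi_F$ lie in $F$. By the selection rule, they touch no region from $\Phi_\infty$, and none from $\Phi_{F'}$ with $F\subsetneq F'\in\mathcal F^*$. Finally, if $F,F'\in\mathcal F^*$ are incomparable under inclusion, then they do not touch by (F). Hence neither do the regions inside them.

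*Every end of $\Theta_\gamma$ lives in one of these regions.* This is clear for the ends in $\Theta_\lambda$, and for those in $\Theta_F$ with $F\in\mathcal F^*$. Let $F\in\mathcal F\setminus\mathcal F^*$ be discarded at stage $\beta$. Then $F$ touches some $A_\varphi$, where $\varphi\in\Phi_\infty$ or $\varphi\in\Phi_{F'}$ with $F\subsetneq F'\in\mathcal F^*$. In the second case, $F'$ was discarded later than $F$ by (F). So in both cases $\varphi\in\Theta_{\beta+1}$, and (E) gives $\Theta_F\subseteq\Omega(A_\varphi)$.

Thus $\Phi$ is a solution for the bad set $\Theta_\gamma$, which is absurd. Hence $\Theta_\lambda$ is bad, and the descent continues through all ordinals. This contradiction proves Theorem 2. ∎

## 5. Proof of Theorem 1

By Theorem 2(i), choose for every end $\omega$ a region $A_\omega\in\mathcal B(\omega)$ inside $C(X_\omega,\omega)$ that has minimum order among the regions in $C(X_\omega,\omega)$ in which $\omega$ lives. Since $N(C(X_\omega,\omega))\subseteq X_\omega$, its order is at most $|X_\omega|$. Apply Theorem 2(ii) with $\Psi=\Omega(G)$, and put
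$$U=V\setminus\bigcup_{\varphi\in\Phi}A_\varphi .$$
The regions $A_\varphi$ are connected and pairwise non-touching, so they are exactly the components of $G-U$. This gives (a) and (b).

Every end lives in some $A_\varphi$, so $U$ is dispersed. By Jung's theorem, some rayless normal tree includes $U$. Let $T$ be its subtree consisting of the root and the down-closure of $U$. A down-closed subtree of a normal tree is normal, so $T$ is a rayless normal tree.

Let $D$ be a component of $G-U$. Each vertex of $T\cap D$ other than the root lies below a vertex of $U$, and hence below a vertex of $N(D)$. Since $N(D)$ is finite, so is $T\cap D$.

For the last assertion, let $G'$ be obtained from $G$ by making each $N(D)$ complete. The graph $H=G'[U]$ is called the *torso* of $U$. If $U\ne\emptyset$, then $H$ is connected because $G$ is.

We claim that $H$ is rayless. Given a ray in $H$, replace each of its edges that is not in $G$ by a path through a component $D$ of $G-U$ adjacent to both its endvertices. Each $D$ is used only finitely often, since $N(D)$ is finite. We obtain an infinite walk $W$ in $G$ that visits every vertex only finitely often and visits $U$ infinitely often.

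The edges of $W$ form an infinite, connected, locally finite graph, which contains a ray. This ray has a tail in some $A_\varphi$, so $W$ visits $A_\varphi$ infinitely often. As $W$ eventually avoids $N(A_\varphi)$, it eventually stays in $A_\varphi$. This is a contradiction, so $H$ is rayless.

By Jung's theorem, $H$ has a rayless normal spanning tree $T'$. The endvertices of any $T'$-path in $G'$ are adjacent in $H$, and so they are comparable in $T'$. Thus $T'$ is normal in $G'$. ∎

One consequence is a local-to-global principle that preserves the size of the separators.

**Corollary 5.1.** *Let $k\in\mathbb N$, and let $\mathcal P$ be a class of graphs closed under taking connected induced subgraphs. The following are equivalent for a connected graph $G$.*

1. *Every end lives in a region of order at most $k$ that belongs to $\mathcal P$.*
2. *There is a set $U\subseteq V$ with rayless torso such that every component of $G-U$ belongs to $\mathcal P$ and has at most $k$ neighbours.*

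*Proof.* Assume 1, and apply Theorem 1 with the neighbourhoods of the given regions as the sets $X_\omega$. The torso is rayless by the proof above. Conversely, assume 2. A ray of $G$ meeting $U$ infinitely often would give a ray in the torso. So every ray has a tail in a component of $G-U$. ∎

## 6. Proof of Theorem 3

We prove a stronger statement, in which each piece again contains its own end.

**Theorem 6.1.** *Let $\Psi\subseteq\Omega(G)$. For each $\omega\in\Psi$, let $C_\omega$ be a region in which $\omega$ lives and for which $\Psi\cap\Omega(C_\omega)$ is closed in $\Omega(G)$. Then there are $\Phi\subseteq\Psi$ and pairwise non-touching regions $D_\varphi$ $(\varphi\in\Phi)$ such that $\Psi\subseteq\bigcup_{\varphi\in\Phi}\Omega(D_\varphi)$ and*
$$\varphi\in\Omega(D_\varphi),\qquad D_\varphi\subseteq C_\varphi,\qquad |N(D_\varphi)|\le 2|N(C_\varphi)|\qquad\text{for all }\varphi\in\Phi.$$

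Theorem 3 follows by taking $\Psi=\bigcup_{C\in\mathcal C}\Omega(C)$ and choosing each $C_\omega$ from $\mathcal C$. Then $\Psi\cap\Omega(C_\omega)=\Omega(C_\omega)$ is closed.

*Proof.* For each $\omega\in\Psi$, choose an $\omega$-optimal region $A_\omega\subseteq C_\omega$ with $|N(A_\omega)|\le|N(C_\omega)|$. The sets $\Psi\cap\Omega(A_\omega)$ are closed.

**Hulls.** Call a region $B$ *saturated* if $A_\eta\subseteq B$ for all $\eta\in\Psi\cap\Omega(B)$. For $\omega\in\Psi$, start with $B=A_\omega$. While $B$ is not saturated, replace it by $B\cup A_\eta$ for some $\eta\in\Psi\cap\Omega(B)$ with $A_\eta\not\subseteq B$.

By Lemma 3.1, each step strictly decreases $\partial B$. So the process stops after finitely many steps, at a saturated region $H_\omega$. It has the following properties.

1. $A_\omega\subseteq H_\omega$ and $|N(H_\omega)|\le|N(A_\omega)|$.
2. $\Psi\cap\Omega(H_\omega)$ is closed.
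3. $H_\omega$ is included in every saturated region in which $\omega$ lives.
4. $H_\omega$ is $\omega$-optimal.

The first three are immediate from the construction. For the fourth, let $\omega$ live in a region $B\subsetneq H_\omega$. Add to $B$ first $A_\omega$, and then the regions $A_\eta$ used to build $H_\omega$, in the same order. By Lemma 3.1, each step either leaves the current set unchanged or strictly decreases its value of $\partial$. The final set is $H_\omega\neq B$, so $\partial H_\omega<\partial B$.

Let $\mathcal H=\{H_\omega:\omega\in\Psi\}$. By properties 3 and 4 and Lemma 3.2, *any two touching members of $\mathcal H$ are comparable under inclusion*.

**An exhausting sequence.** Distinct components of $G[\bigcup\mathcal H]$ do not touch, and every end in $\Psi$ lives in a member of $\mathcal H$. So we may treat each component $W$ separately.

Fix $v\in W$, and let $\mathcal K=\{H\in\mathcal H:v\in H\}$. This is a chain. Any member of $\mathcal H$ that touches a member of $\mathcal K$ is included in that member or itself belongs to $\mathcal K$. Hence $\bigcup\mathcal K=W$, and every member of $\mathcal H$ inside $W$ is included in a member of $\mathcal K$.

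Let $\mathcal K'$ consist of those $B\in\mathcal K$ with $|N(B)|\le|N(H)|$ whenever $B\subseteq H\in\mathcal K$. Every member of $\mathcal K$ is included in a member of $\mathcal K'$, namely in any superset of least order in $\mathcal K$.

Put $B_0=\emptyset$. Choose $B_1\in\mathcal K'$, taking $B_1=W$ if $W\in\mathcal K$. For $n\ge1$, choose $B_{n+1}\in\mathcal K'$ including both $B_n$ and the finite set $N(B_n)\cap W$. Since $W$ is connected, $\bigcup_nB_n=W$.

Every $H\in\mathcal K$ is included in some $B_n$. Otherwise it would include all of them, and then $H=W=B_1$. So every $\omega\in\Psi$ with $H_\omega\subseteq W$ belongs to one of the sets
$$\Psi_n=(\Psi\cap\Omega(B_n))\setminus\Omega(B_{n-1}),\qquad n\ge1.$$
These sets are closed by property 2.

**Trimming.** For $\omega\in\Psi_n$, let $C'_\omega$ be the component of $A_\omega\setminus N[B_{n-1}]$ in which $\omega$ lives. Since $B_n$ is saturated, $C'_\omega\subseteq B_n\setminus N[B_{n-1}]$.

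If $A_\omega$ does not touch $B_{n-1}$, then $C'_\omega=A_\omega$. Otherwise $H_\omega$ touches $B_{n-1}$ but is not included in it. So $B_{n-1}\subseteq H_\omega\in\mathcal K$, and
$$|N(B_{n-1})|\le|N(H_\omega)|\le|N(A_\omega)|.$$
As $N(C'_\omega)\subseteq N(A_\omega)\cup N(B_{n-1})$, in both cases $|N(C'_\omega)|\le2|N(C_\omega)|$.

For each $n$, apply both parts of Theorem 2 to the closed set $\Psi_n$ and the regions $C'_\omega$. The resulting regions have the required properties for $\Psi_n$ and lie in $B_n\setminus N[B_{n-1}]$. The sets $B_n\setminus N[B_{n-1}]$ are pairwise non-touching. So the union of these families, over all $n$ and all $W$, is as required. ∎

## 7. Sharpness

The first two examples show why Theorem 1 concerns a subset $U$ of the normal tree.

**Example 7.1 (no bound on orders if $U=V(T)$).** Let $m\ge1$. In a path on $m$ vertices, replace each vertex by an infinite clique and join consecutive cliques completely. Take two disjoint copies $C_1,C_2$ of this graph. Add a vertex $a$ joined to the first clique of each copy, and a vertex $b$ joined to the last clique of each copy.

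Each $C_i$ remains connected after deleting finitely many vertices, so the resulting graph $G$ has exactly two ends. Put $X_\omega=\{a,b\}$ for both.

Let $T\subseteq G$ be a rayless normal tree such that every component of $G-T$ lies in $C_1$ or $C_2$. Then $a,b\in T$, and $T$ is finite because it is dispersed. The $a$–$b$ path in $T$ has at least $m$ vertices in some $C_i$. All of them are neighbours of the component $C_i-T$ of $G-T$. So this component has order at least $m$, although $|X_\omega|=2$.

**Example 7.2 (part (a) fails if $U=V(T)$).** Start with the tree of finite sequences of natural numbers, in which each sequence $t$ is adjacent to its one-term extensions $t^\frown i$. For each $x\in\mathbb N^{\mathbb N}$ and $j\in\{1,2,3\}$, add a new ray $y^{x,j}_0y^{x,j}_1\cdots$. Join $y^{x,j}_n$ to the initial segment of $x$ of length $n$, for every $n$. Call the resulting graph $G$.

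For a finite sequence $t$, let $G_t$ consist of the finite sequences extending $t$ (including $t$) and the added rays of all $x$ extending $t$. This is a region whose neighbours are the proper initial segments of $t$. The components of $G_t-t$ are the sets $G_{t^\frown i}$. So each end $\omega$ determines a sequence $x\in\mathbb N^{\mathbb N}$ such that $\omega$ lives in $G_t$ exactly when $x$ extends $t$. Put
$$X_\omega=\{y_0^{x,1},y_0^{x,2},y_0^{x,3}\}.$$

Suppose that $T\subseteq G$ is a rayless normal tree such that every component of $G-T$ satisfies (a). Write $\lceil v\rceil$ for the down-closure of $v$ in $T$. We construct successive extensions $t_0,t_1,\ldots$, where $t_n$ has length $n$, such that $t_n\in T$ and $G_{t_n}$ avoids $\lceil t_i\rceil$ for all $i<n$.

Let $t_0$ be the empty sequence. Assume that $t_n$ has been chosen with the second property, and suppose that $t_n\notin T$. The component $D$ of $G-T$ containing $t_n$ lies in $G_{t_n}$. By (a), there is an $x$ extending $t_n$ such that $D$ avoids all three vertices $y_0^{x,j}$.

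Hence each set $P_j=\{y_0^{x,j},\ldots,y_n^{x,j}\}$ contains a vertex $z_j\in N(D)$. Since $T$ is normal, $N(D)$ is a chain in $T$, and we may assume that $z_1<z_2<z_3$. The path $z_1Tz_3$ avoids $t_n$. It also avoids every $t_i$ with $i<n$, because $z_1\notin\lceil t_i\rceil$. This path must both enter and leave $P_2$. But only one edge of $G-\{t_0,\ldots,t_n\}$ leaves $P_2$, a contradiction.

So $t_n\in T$. As $\lceil t_n\rceil$ is finite, we can choose $t_{n+1}=t_n^\frown i$ so that $G_{t_{n+1}}$ avoids it. In the end $T$ contains all vertices of the ray $t_0t_1\cdots$. Thus $V(T)$ is not dispersed, contradicting Jung's theorem.

**Example 7.3 (the factor $2$ is best possible).** Let $k\ge1$. Let $G$ be the union of infinite cliques $K_0,K_1,\ldots$, where $S_n=K_n\cap K_{n+1}$ has size $k$ and non-consecutive cliques are disjoint. Let $\omega_n$ be the end of $K_n$. Let $\mathcal C$ consist of the regions
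$$C_n=(K_0\cup\dots\cup K_n)\setminus S_n,$$
all of which have order $k$.

Let $\mathcal D$ be any family of disjoint regions, each included in a member of $\mathcal C$, such that every $\omega_n$ lives in one of them. The member in which $\omega_0$ lives is included in some $C_m$. Take $n>m$, and let $\omega_n$ live in $D\in\mathcal D$, with $D\subseteq C_\ell$ say.

Neither $\omega_0$ nor $\omega_{\ell+1}$ lives in $D$. So $N(D)$ includes some $S_i$ with $i<n$ and some $S_j$ with $n\le j\le\ell$. Hence $|N(D)|\ge2k$. This also shows that "closed" cannot be omitted from Theorem 2.

**Example 7.4 (part (a) fails for digraphs).** In the setting of [3], the components of a digraph are its strong components. Each end selects a component after the deletion of any finite set, consistently with inclusion. Normal trees are auxiliary rooted trees on sets of vertices. We need only that the vertices of such a tree lying in a strongly connected set, if there are any, have a least element in the tree-order.

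Let $\mathfrak c=2^{\aleph_0}$, viewed as an ordinal. Let $S$ be the set of finite and $\mathbb N$-indexed sequences of ordinals below $\mathfrak c$. Since $|S|=\mathfrak c$, there is a map $\pi\colon\mathfrak c\to S$ such that $\pi^{-1}(u)$ is unbounded for every $u\in S$. For finite $t$, let $S_t$ be the set of sequences extending $t$, including $t$. Define
$$g(t^\frown\alpha)=\begin{cases}\pi(\alpha)&\text{if }\pi(\alpha)\in S_{t^\frown\beta}\text{ for some }\beta<\alpha,\\ t&\text{otherwise.}\end{cases}$$
Thus $g(t^\frown\alpha)\in S_t\setminus S_{t^\frown\alpha}$, and every $u\in S_t$ equals $g(t^\frown\alpha)$ for some $\alpha$.

Form a digraph on $S$ with arcs from every sequence to its proper initial segments, and from $g(s)$ to all of $S_s$ for every nonempty finite $s$. By induction on $\alpha$, the vertex $t$ reaches all of $S_{t^\frown\alpha}$ within $S_t$. So $S_t$ is strongly connected.

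Within $S_t$, every arc entering $S_{t^\frown\alpha}$ starts at $g(t^\frown\alpha)$. This has two consequences.

* The strong components of $S_t-t$ are the sets $S_{t^\frown\alpha}$, since arcs between them go from smaller to larger $\alpha$.
* For every $u\in S_t$, some $S_{t^\frown\alpha}$ is a strong component of $S_t-u$.

By the first, every end $\omega$ determines an infinite sequence $x\in S$ such that $\omega$ lives in $S_t$ exactly when $x\in S_t$. Put $X_\omega=\{x\}$. Then no $S_t$ satisfies (a).

Suppose that $T$ is a normal tree such that all strong components of $S\setminus V(T)$ satisfy (a). Let $t_0$ be the empty sequence. Inductively, suppose that $S_{t_n}$ is a strong component of $S\setminus\{u_0,\ldots,u_{n-1}\}$, where all $u_i\in T$. Since $S_{t_n}$ violates (a), it meets $T$. Let $u_n$ be the least vertex of $T$ in $S_{t_n}$, and choose a strong component $S_{t_{n+1}}$ of $S_{t_n}-u_n$. Then $u_0<u_1<\cdots$ in $T$, so $T$ contains a ray.
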